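\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cB{\mathcal{B}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbT{\mathbb{T}}
\newcommand\bbS{\mathbb{S}}
\newcommand\bbB{\mathbb{B}}
\newcommand\oM{\overline{M}}
\newcommand\pa{\partial}
\newcommand\IH{I\!H}
\newcommand\IO{I\Omega}
\newcommand\WH{W\!H}
\newcommand\rH{\overline{H}}
\newcommand\gfb{g_{\mathcal{F}}}
\newcommand\gfc{g_{\mathcal{F}-c}}
\renewcommand\Im{\operatorname{Im}}

\title[Hodge cohomology and Riemannian foliations at infinity]{Hodge cohomology of manifolds with a Riemannian foliation at infinity}
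\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Rochon computed the $L^2$ harmonic forms of foliated boundary and foliated cusp metrics when the foliation at infinity is Riemannian, has compact leaves and is finitely covered by a fibration. We remove the last two hypotheses. For every Riemannian foliation, the Hodge cohomology is the image of a map between two finite dimensional topological invariants, which are intersection cohomology groups when the leaves are compact. We also decide exactly when the $L^2$-cohomology of a foliated cusp metric is finite dimensional. The Riemannian hypothesis cannot be removed: we find all dimensions and codimensions in which our formulas hold for arbitrary foliations, and we give a $4$-dimensional example with infinite dimensional Hodge cohomology.
\end{abstract}

\maketitle
\tableofcontents

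\section{Introduction}

On a closed manifold, harmonic forms compute cohomology. On a non-compact manifold, the space of $L^2$ harmonic forms, or Hodge cohomology, depends on the geometry at infinity, and a topological description has to be found separately for each kind of end. Such descriptions are known for cylindrical ends \cite{APS}, for warped products \cite{Z}, and for flat ends \cite{Ca03}. Hausel, Hunsicker and Mazzeo \cite{HHM} treated fibred boundary and fibred cusp metrics, where the answer involves the intersection cohomology of the space obtained by collapsing the fibres at infinity. Kottke and Rochon \cite{KR} later obtained results for iterated fibrations.

Gell-Redman and Rochon \cite{GR} extended the theorems of \cite{HHM} to \emph{Seifert fibrations}, that is, Riemannian foliations with compact leaves. Except for cusp metrics in the Witt case, they need the Seifert fibration to be \emph{good}, meaning finitely covered by a fibration, and they leave the removal of this assumption open. Here we remove it, together with the assumption that the leaves are compact. Non-compact leaves occur in nature, for example at infinity of the Riemannian Kerr and Chen--Teo metrics.

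Let $\oM$ be a compact $n$-manifold with interior $M$ and boundary $Y$, and let $\cF$ be a smooth foliation of $Y$ of dimension $f$ and codimension $b$, so that $n=b+f+1$. Coefficients are real and no orientability is assumed. Fix a boundary defining function $x$ and a collar $[0,1]_x\times Y$. Choose a complement $N$ of $T\cF$ in $TY$, and metrics $g_N$ on $N$ and $g_V$ on $T\cF$. A smooth metric on $M$ is a \textbf{foliated boundary metric} $\gfb$, respectively a \textbf{foliated cusp metric} $\gfc$, if on the collar it is quasi-isometric to
\begin{equation}\label{eq:metrics}
\frac{dx^2}{x^4}+\frac{g_N}{x^2}+g_V,\qquad\text{respectively}\qquad \frac{dx^2}{x^2}+g_N+x^2g_V .
\end{equation}
These classes do not depend on $N$, $g_N$, $g_V$, and they contain the metrics of the same names in \cite{R,GR}. We write $L^2\cH^k(M,g)$ for the space of closed and coclosed $L^2$ forms of degree $k$.

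The space of leaves is usually not Hausdorff, so we cannot collapse the leaves. We truncate differential forms instead, as in the de Rham model of intersection cohomology \cite{Br}. Let $V_p\subset\Omega^*(Y)$ be the space of forms which vanish whenever $p+1$ of their arguments are tangent to $\cF$, with $V_p=0$ for $p<0$, and set
\[
\tau_p=\{\sigma\in V_p : d\sigma\in V_p\}.
\]
Thus $\tau_0$ is the complex of basic forms and $\tau_f=\Omega^*(Y)$. Call a smooth form $\omega$ on $M$ \textbf{cylindrical} if, for small $x$, it is the pull-back of a form $\omega_Y$ on $Y$. Define
\begin{equation}\label{eq:IH}
\IO_p^*=\{\omega \text{ cylindrical} : \omega_Y\in\tau_p\},\qquad \IH^k_{\le p}=\IH^k_{\le p}(\oM,\cF)=H^k(\IO^*_p).
\end{equation}
This is $H^k_c(M)$ for $p<0$ and $H^k(M)$ for $p\ge f$. In general there is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{k-1}(\tau_p)\to H^k_c(M)\to \IH^k_{\le p}\to H^k(\tau_p)\to H^{k+1}_c(M)\to\cdots .
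\end{equation}

In the next two theorems, the map $\Psi$ represents a class by a closed form in the smaller complex and projects this form orthogonally onto the harmonic forms. It is well defined for every foliation; see Section~\ref{sec:weighted}.

\begin{theorem}\label{thm:fb}
Let $\cF$ be any Riemannian foliation of $Y$. For every $k$, the map $\Psi$ is an isomorphism
\[
L^2\cH^k(M,\gfb)\cong
\begin{cases}
\Im\big(\IH^k_{\le k-\frac{b+3}2}\to \IH^k_{\le k-\frac{b+1}2}\big), & b\text{ odd},\\[4pt]
\IH^k_{\le k-\frac b2-1}, & b\text{ even}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:fc}
Let $\cF$ be any Riemannian foliation of $Y$. For every $k$, the map $\Psi$ is an isomorphism
\[
L^2\cH^k(M,\gfc)\cong
\begin{cases}
\Im\big(\IH^k_{\le \frac f2-1}\to \IH^k_{\le \frac f2}\big), & f\text{ even},\\[4pt]
\IH^k_{\le \frac{f-1}2}, & f\text{ odd}.
\end{cases}
\]
\end{theorem}

The Witt case of \cite[Theorem~3]{GR} becomes a necessary and sufficient condition on the second page $E_2^{u,v}$ of the spectral sequence of $\cF$. Here $u$ is the transverse degree and $v$ the leafwise degree.

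\begin{theorem}\label{thm:witt}
Let $\cF$ be Riemannian. If $f$ is odd, or if $f$ is even and $E_2^{k-1-f/2,\,f/2}=0$, then the $L^2$-cohomology $H^k_{(2)}(M,\gfc)$ is naturally isomorphic to $L^2\cH^k(M,\gfc)$. Otherwise $H^k_{(2)}(M,\gfc)$ is infinite dimensional.
\end{theorem}

The groups \eqref{eq:IH} are topological invariants, and for compact leaves they are the expected ones.

\begin{corollary}\label{cor:top}
For Riemannian foliations, the groups $\IH^k_{\le p}$ are finite dimensional. These groups, and the dimensions of $L^2\cH^k(M,\gfb)$ and $L^2\cH^k(M,\gfc)$, depend only on the homeomorphism type of $(\oM,\cF)$.
\end{corollary}

\begin{corollary}\label{cor:seifert}
Let $\cF$ be a Seifert fibration with space of leaves $B$, and let $X$ be obtained from $\oM$ by collapsing each leaf to a point. Then $\IH^k_{\le p}$ is the intersection cohomology group $\IH^k_{f-1-p}(X,B)$ of \cite{GR}. Consequently, Theorems~1 and~2 of \cite{GR} hold for all Seifert fibrations, good or not.
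\end{corollary}

The metrics \eqref{eq:metrics} and the map $\Psi$ make sense for every foliation, so one may ask whether the Riemannian hypothesis is needed at all. If $f=0$ or $b=0$, it holds automatically. The next result settles all other cases.

\begin{theorem}\label{thm:sharp}
Let $f\ge1$ and $b\ge1$.
\begin{enumerate}
\item[(i)] If $b=1$, the conclusion of Theorem~\ref{thm:fb} holds for every foliation. It reads $L^2\cH^k(M,\gfb)\cong\Im\big(H^k_c(M)\to H^k(M)\big)$.
\item[(ii)] The boundary of $\bbB^2\times\bbT^{b+f-1}$ carries a foliation of dimension $f$ for which the map $\Psi$ of Theorem~\ref{thm:fc} is not injective in some degree. If $b\ge2$, the same is true of the map $\Psi$ of Theorem~\ref{thm:fb}.
\item[(iii)] There is a compact $4$-manifold, with boundary foliated by a real analytic flow, for which $L^2\cH^2(M,\gfb)$ and $L^2\cH^2(M,\gfc)$ are infinite dimensional.
\end{enumerate}
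\end{theorem}

The proofs in \cite{HHM,GR} localize on the space of leaves and then use a parametrix for the Hodge--de Rham operator. Neither tool is available to us. In Section~\ref{sec:model} we construct a non-self-adjoint Laplacian on $Y$ which commutes with $d$ and preserves every $V_p$. It retracts $\Omega^*(Y)$ onto a finite dimensional complex, uniformly for the metrics $g_N+x^2g_V$. What remains, in Sections~\ref{sec:weighted} and~\ref{sec:harmonic}, is calculus on a half-line and a duality argument. The method gives no asymptotic expansion for harmonic forms, and needs none.

Several ingredients have precedents. Sarkaria \cite{Sa} used compact filtered operators homotopic to the identity to prove finiteness theorems for foliations. The finite dimensionality of $E_2$ for Riemannian foliations is known \cite{AL,Ma}, and \'Alvarez L\'opez and Kordyukov \cite{ALK00} related the spectral sequence to the small eigenvalues of $g_N+x^2g_V$. Lemma~\ref{lem:laplacian} is a variant of a commutation identity from their paper \cite{ALK01}. Hardy inequalities are used as in \cite{Z,HHM}, and cut-offs at the critical weight are familiar from parabolic ends \cite{Ca05}. Mapping cohomology to harmonic forms and proving injectivity by a pairing follows \cite{SS,KR}. The flow in Theorem~\ref{thm:sharp}(iii) is the one Ghys \cite{Gh} used to produce infinite dimensional basic cohomology.

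\section{Riemannian foliations and finite dimensional models}\label{sec:model}

The splitting $TY=N\oplus T\cF$ defines a bigrading $\Omega^{u,v}$ of $\Omega^*(Y)$, for which
\[
V_p=\bigoplus_{v\le p}\Omega^{*,v},\qquad d=d_{0,1}+d_{1,0}+d_{2,-1}.
\]
We write $\sigma_v$ for the component of $\sigma$ of leafwise degree $v$. The spectral sequence of $\cF$ is that of the filtration of $\Omega^k(Y)$ by the spaces $V_{k-u}$. Writing out the definition of its second page gives
\begin{equation}\label{eq:E2}
E_2^{k-p,p}=\frac{\{\sigma\in V_p\cap\Omega^k : d\sigma\in V_{p-1}\}}{\tau^k_{p-1}+d\tau_p^{k-1}}=H^k(\tau_p/\tau_{p-1}).
\end{equation}

In this section $\cF$ is Riemannian, and we take $g_Y=g_N+g_V$ to be bundle-like. This means that $\cF$ is locally given by Riemannian submersions.

\begin{lemma}\label{lem:laplacian}
There is a first order differential operator $Q\colon\Omega^*(Y)\to\Omega^{*-1}(Y)$ such that $Q$ and $A=dQ+Qd$ preserve every $V_p$, and $A$ has principal symbol $|\xi|^2\operatorname{Id}$.
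\end{lemma}

\begin{proof}
For a section $W$ of $N$, define a derivation $D_W$ of $\Omega^*(Y)$ of bidegree $(0,0)$ as follows. On functions it is $W$. On $\Omega^{1,0}$ it is given by the pull-back of the Levi-Civita connection of the local quotients; this is globally defined because the transition maps are isometries. On $\Omega^{0,1}$ it is given by
\[
(D_W\beta)(Z)=W(\beta(Z))-\beta([W,Z]),\qquad Z\in C^\infty(T\cF).
\]
Since $\beta(W)=0$, the operator $D_W$ is $C^\infty(Y)$-linear in $W$. Hence
\[
Q_N=-\sum_{i=1}^b\iota_{e_i}D_{e_i}
\]
does not depend on the local orthonormal frame $(e_i)$ of $N$. It has bidegree $(-1,0)$. Set $Q=Q_N+d_{0,1}^*$. This operator preserves $V_p$ and has the same principal symbol as $d^*$, so $A$ has principal symbol $|\xi|^2\operatorname{Id}$. The only component of $A$ that can raise the leafwise degree is $d_{0,1}Q_N+Q_Nd_{0,1}$. We show that it vanishes.

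Take for $e_i$ the horizontal lift of an orthonormal frame of a local quotient, and let $\theta^i\in\Omega^{1,0}$ be the pull-back of the dual coframe. The local flow of $e_i$ preserves $\cF$, so the Lie derivative $\mathcal L_{e_i}$ preserves every $V_p$. Let $L_i$ be its component of bidegree $(0,0)$. The $(-1,1)$ component of Cartan's formula and the $(0,1)$ component of $[\mathcal L_{e_i},d]=0$ give
\begin{equation}\label{eq:comm}
d_{0,1}\iota_{e_i}+\iota_{e_i}d_{0,1}=0,\qquad [L_i,d_{0,1}]=0 .
\end{equation}
The derivations $D_{e_i}$ and $L_i$ agree on functions and on $\Omega^{0,1}$, and both send $\theta^j$ to a form pulled back from the local quotient. Therefore
\[
D_{e_i}=L_i+\sum_j\vartheta_i^j\wedge\iota_{e_j},
\]
where the $1$-forms $\vartheta^j_i$ are pulled back from the local quotient. In particular $d_{0,1}\vartheta_i^j=0$. By \eqref{eq:comm}, $d_{0,1}$ commutes with $D_{e_i}$ and anticommutes with $Q_N$.
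\end{proof}

\begin{proposition}\label{prop:model}
There are pseudodifferential operators $\Pi\colon\Omega^*(Y)\to\Omega^*(Y)$ and $h\colon\Omega^*(Y)\to\Omega^{*-1}(Y)$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pi$ is a finite rank projection with smooth Schwartz kernel which commutes with $d$. The operator $h$ is bounded on $L^2$, and $1-\Pi=dh+hd$.
\item[(b)] $\Pi$ and $h$ preserve every $V_p$.
\item[(c)] The complex $\cK=\Im\Pi$ satisfies $d(\cK\cap V_p)\subset V_{p-1}$ for every $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first arrange (a) and (b). By ellipticity and G\aa rding's inequality, $A-z$ is invertible for $z\ll0$, and $(A-z)^{-1}$ is a meromorphic family of compact operators on $L^2$ for $z\in\mathbb C$. The space $V_p$ consists of the sections of a subbundle, and the same statements apply to the restriction of $A$ to this subbundle. So $(A-z)^{-1}$ preserves $V_p$ for $z\ll 0$, and hence for all $z$ by analytic continuation. It also commutes with $d$, since $A$ does.

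Let $\Pi$ be the Riesz projection of $A$ at $0$, and let $G$ be the constant term of the Laurent expansion of $(A-z)^{-1}$ at $0$. Then $\Pi$ is smoothing of finite rank, $G=(A+\Pi)^{-1}(1-\Pi)$ has order $-2$, and $AG=1-\Pi$. Both are real operators which commute with $d$ and preserve every $V_p$. Thus $\Pi$ and $h=QG$ satisfy (a) and (b).

Suppose now that a pair $(\Pi,h)$ satisfies (a) and (b) but not (c). We produce another such pair with $\Pi$ of smaller rank, which finishes the proof by induction. Let $r$ be the least integer such that $d(\cK\cap V_q)\subset V_{q+r}$ for all $q$. Then $r\ge0$, and there are $p$, $k$ and $e\in\cK^k\cap V_p$ with $de\notin V_{p+r-1}$. Choose a linear form $\lambda$ on $\cK^{k+1}$ which vanishes on $\cK^{k+1}\cap V_{p+r-1}$ and has $\lambda(de)=1$. Extend it by zero to the other degrees. On $\cK$, set
\[
\kappa\sigma=\lambda(\sigma)e,\qquad P\sigma=(d\kappa+\kappa d)\sigma=\lambda(\sigma)\,de+\lambda(d\sigma)\,e .
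\]
Then $P$ is a projection onto the span of $e$ and $de$, and it commutes with $d$. Let $\sigma\in\cK\cap V_q$. If $\lambda(\sigma)\ne0$, then $q\ge p+r$, so $e,de\in V_q$. If $\lambda(d\sigma)\neq0$, then $q+r\ge p+r$, so $e\in V_q$. Hence $\kappa$ and $P$ preserve the filtration, and $\big((1-P)\Pi,\;h+\kappa\Pi\big)$ is the required pair.
\end{proof}

By (a) and (b), $\Pi$ and $h$ preserve each $\tau_p$, and by (c), $\Pi\tau_p=\cK\cap V_p$. In particular $H^*(\tau_p)$ is finite dimensional. Choose graded subspaces $\cK_q$ with $\cK\cap V_p=\bigoplus_{q\le p}\cK_q$ for all $p$, and write $\Pi=\sum_q\Pi_q$ accordingly. The differential of $(\cK\cap V_q)/(\cK\cap V_{q-1})$ is zero, so \eqref{eq:E2} gives
\begin{equation}\label{eq:KE2}
\cK^k_q\cong E_2^{k-q,q}.
\end{equation}

For $t\ge0$ and any foliation, put
\[
|\sigma|_t^2=\sum_v e^{2vt}\|\sigma_v\|^2_{L^2(Y)} .
\]
Clearly $|\sigma|_t\le e^{qt}|\sigma|_0$ for $\sigma\in V_q$. Apply this to $h\sigma_v\in V_v$ and $\Pi\sigma_v\in V_v$, and note that $\Pi_q$ vanishes on $V_{q-1}$. We obtain the estimates on which the rest of the paper depends:
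\begin{equation}\label{eq:uniform}
|h\sigma|_t+|\Pi\sigma|_t\le C|\sigma|_t,\qquad e^{qt}\,|\Pi_q\sigma|_0\le C|\sigma|_t ,
\end{equation}
with $C$ independent of $t\ge0$.

\section{From truncated forms to weighted cohomology}\label{sec:weighted}

Until Proposition~\ref{prop:normal}, the foliation is arbitrary. Put $t=-\log x$ on the collar and $t=0$ on its complement $M_0$. On the collar we write $\omega=\alpha(t)+dt\wedge\beta(t)$, so that
\[
d\omega=d_Y\alpha+dt\wedge(\dot\alpha-d_Y\beta).
\]
For $\gamma\in\bbR$, let $L^2_\gamma$ be the Hilbert space of forms on $M$ with norm
\[
\|\omega\|_\gamma^2=\|\omega\|^2_{L^2(M_0)}+\int_0^\infty e^{-2\gamma t}\big(|\alpha(t)|_t^2+|\beta(t)|_t^2\big)\,dt .
\]
The cusp metric in \eqref{eq:metrics} is $dt^2+g_N+e^{-2t}g_V$, and the boundary metric is $e^{2t}$ times it. Hence, with equivalent norms,
\begin{equation}\label{eq:weights}
x^aL^2\Omega^k(\gfc)=L^2_{\frac f2-a}\Omega^k,\qquad L^2\Omega^k(\gfb)=L^2_{k-\frac{b+1}2}\Omega^k .
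\end{equation}
A component of leafwise degree $v$ pairs only with one of leafwise degree $f-v$. Therefore
\begin{equation}\label{eq:pairing}
\Big|\int_M\omega\wedge\mu\Big|\le C\|\omega\|_\gamma\|\mu\|_{f-\gamma}
\end{equation}
for forms $\mu$ of complementary degree with values in the orientation bundle. We call such forms twisted.

Let $Z^k_\gamma$ be the space of closed $k$-forms in $L^2_\gamma$, with $d$ taken in the sense of distributions. Let $\cB^k_\gamma$ be the closure of $d\Omega_c^{k-1}(M)$ in $L^2_\gamma$. The weighted cohomology and its reduced version are
\[
\WH^k_\gamma=Z^k_\gamma\big/\big(Z^k_\gamma\cap dL^2_\gamma\big),\qquad \rH^k_\gamma=Z^k_\gamma/\cB^k_\gamma .
\]
A form is coclosed exactly when it is orthogonal to $d\Omega_c^{k-1}(M)$. So orthogonal projection gives isomorphisms
\begin{equation}\label{eq:kodaira}
\rH^k_{k-\frac{b+1}2}\cong L^2\cH^k(M,\gfb),\qquad \rH^k_{\frac f2}\cong L^2\cH^k(M,\gfc).
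\end{equation}

Fix a smooth function $\chi(t)$ equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$, and set $\chi_R(t)=\chi(t/R)$ for $R\ge1$.

\begin{lemma}\label{lem:cutoff}
If $(1+t)^{-1}\eta\in L^2_\gamma$ and $d\eta\in L^2_\gamma$, then $d\eta\in\cB_\gamma$.
\end{lemma}

\begin{proof}
The form $(1-\chi_R)\eta$ has compact support, so its differential lies in $\cB_\gamma$ by mollification. This differential differs from $d\eta$ by $\chi_R\,d\eta+\dot\chi_R\,dt\wedge\eta$. The difference is supported in $\{t\ge R/2\}$ and $|\dot\chi_R|\le C(1+t)^{-1}$, so it tends to $0$ in $L^2_\gamma$ as $R\to\infty$.
\end{proof}

Let $p_-$ be the largest integer $<\gamma$ and $p_+$ the largest integer $\le\gamma$. They coincide unless $\gamma\in\bbZ$. Forms in $\IO_{p_-}$ lie in $L^2_\gamma$, and forms in $\IO_{p_+}$ lie in $(1+t)L^2_\gamma$. By Lemma~\ref{lem:cutoff}, a closed form in $\IO_{p_-}$ which is exact in $\IO_{p_+}$ lies in $\cB_\gamma$. Thus inclusion of forms induces a map
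\begin{equation}\label{eq:Psi}
\Psi_\gamma\colon\Im\big(\IH^k_{\le p_-}\to\IH^k_{\le p_+}\big)\longrightarrow\rH^k_\gamma .
\end{equation}
Under \eqref{eq:kodaira}, this is the map $\Psi$ of the introduction.

We use the following Hardy inequalities for functions with values in a Hilbert space. Suppose that $e^{\epsilon t}w\in L^2(0,\infty)$. Define a primitive of $w$ by $c(t)=-\int_t^\infty w$ if $\epsilon>0$, and by $c(t)=\int_0^tw$ if $\epsilon\le0$. Then
\begin{equation}\label{eq:hardy}
e^{\epsilon t}c\in L^2\quad\text{if }\epsilon\ne0,\qquad (1+t)^{-1}c\in L^2\quad\text{if }\epsilon=0 .
\end{equation}
The first is Young's convolution inequality and the second is the classical Hardy inequality.

\begin{proposition}\label{prop:normal}
Let $\cF$ be Riemannian. Every $\omega\in Z^k_\gamma$ can be written as $\omega=\omega'+d\eta$, with $\omega'\in\IO^k_{p_-}$ closed and $(1+t)^{-1}\eta\in L^2_\gamma$. If $\gamma\notin\bbZ$, or if $\gamma\in\bbZ$ and $E_2^{k-1-\gamma,\gamma}=0$, one can take $\eta\in L^2_\gamma$.
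\end{proposition}

\begin{proof}
Write $\omega=\alpha+dt\wedge\beta$ on the collar. As $\omega$ is closed, $d_Y\alpha=0$ and $\dot\alpha=d_Y\beta$. Proposition~\ref{prop:model}(a) then gives, in the sense of distributions,
\[
d(h\alpha-dt\wedge h\beta)=\omega-\Pi\alpha-dt\wedge\Pi\beta .
\]
By \eqref{eq:uniform}, the forms $h\alpha-dt\wedge h\beta$ and $\Pi\alpha$ are in $L^2_\gamma$ on the collar, and
\[
e^{(q-\gamma)t}|\Pi_q\beta(t)|_0\in L^2(0,\infty)\qquad\text{for every }q.
\]
Let $c_q(t)\in\cK_q^{k-1}$ be the primitive of $\Pi_q\beta$ given by \eqref{eq:hardy} with $\epsilon=q-\gamma$. Then $c_q\in L^2_\gamma$ for $q\ne\gamma$, and $c_q\in(1+t)L^2_\gamma$ for $q=\gamma$. By Proposition~\ref{prop:model}(c) and the finite dimensionality of $\cK$,
\[
|d_Yc_q|_t\le Ce^{(q-1)t}|c_q|_0 .
\]
The extra factor $e^{-t}$ shows that $d_Yc_q\in L^2_\gamma$ for all $q$, including $q=\gamma$.

Set $\eta_1=h\alpha-dt\wedge h\beta+\sum_qc_q$. On the collar,
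\[
\sigma:=\omega-d\eta_1=\Pi\alpha-\sum_qd_Yc_q .
\]
This form is closed and has no $dt$ component, so it is a closed element of $\cK$ independent of $t$. It also lies in $L^2_\gamma$, which forces $\sigma_v=0$ for $v\ge\gamma$. Hence $\sigma\in\tau_{p_-}$.

The closed $L^2_{\mathrm{loc}}$ form $\omega-d(\chi\eta_1)$ equals $\sigma$ for $t\geq1$, so it is smooth outside a compact set. By de Rham regularization, it becomes a smooth form $\omega'$ after subtracting $d\eta_2$, for some compactly supported $L^2$ form $\eta_2$. Take $\eta=\chi\eta_1+\eta_2$. The only term of $\eta$ which may fail to be in $L^2_\gamma$ is $\chi c_\gamma$. By \eqref{eq:KE2}, this term is absent under the hypothesis of the last assertion.
\end{proof}

\section{From weighted cohomology to harmonic forms}\label{sec:harmonic}

We now determine which truncated forms vanish in reduced cohomology.

\begin{proposition}\label{prop:inj}
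Let $\cF$ be Riemannian. If $\omega\in\IO^k_{p_-}\cap\cB^k_\gamma$, then $\omega\in d\,\IO^{k-1}_{p_+}$.
\end{proposition}

\begin{proof}
Write $p=p_+$. Since $\omega$ is a limit of differentials of compactly supported forms, \eqref{eq:pairing} and Stokes' theorem give
\begin{equation}\label{eq:orth}
\int_M\omega\wedge\widetilde\mu=0\quad\text{for every smooth closed twisted form }\widetilde\mu\in L^2_{f-\gamma}.
\end{equation}
Taking $\widetilde\mu$ with compact support, we see by Poincar\'e duality that $\omega$ is exact. Cylindrical forms compute $H^*(M)$, so $\omega=d\xi$ with $\xi$ cylindrical.

Let $\cZ\subset\Omega^{k-1}(Y)$ be the space of boundary values $\zeta_Y$ of closed cylindrical forms $\zeta$. It contains all exact forms, so $\Pi\cZ\subset\cZ$. It suffices to prove that $\xi_Y\in V_p+\cZ$. Indeed, we can then subtract a closed form from $\xi$ to get $\xi_Y\in V_p$, while $d\xi_Y=\omega_Y\in V_p$. Now
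\[
\xi_Y=\Pi\xi_Y+dh\xi_Y+h\omega_Y,\qquad dh\xi_Y\in\cZ,\quad h\omega_Y\in V_p .
\]
So we only need to show that $\Pi\xi_Y$ lies in the subspace $(\cK^{k-1}\cap V_p)+\Pi\cZ$ of the finite dimensional space $\cK^{k-1}$.

Let $\lambda$ be a linear form on $\cK^{k-1}$ which vanishes on this subspace. Since $\Pi$ has a smooth kernel, there is a smooth twisted $(n-k)$-form $\mu$ on $Y$ such that
\[
\lambda(\Pi\sigma)=\int_Y\sigma\wedge\mu\qquad\text{for all }\sigma\in\Omega^{k-1}(Y).
\]
This functional vanishes on $V_p$, so $\mu_v=0$ for $v\ge f-p$. It vanishes on $\cZ$, so $\mu$ is closed and its class annihilates the image of $H^{k-1}(\oM)\to H^{k-1}(Y)$. By Poincar\'e--Lefschetz duality, $\mu=\widetilde\mu_Y$ for a closed twisted cylindrical form $\widetilde\mu$. As $f-p-1<f-\gamma$, we have $\widetilde\mu\in L^2_{f-\gamma}$.

For large $t$, the $n$-form $\omega\wedge\widetilde\mu$ is pulled back from $Y$ and therefore vanishes. By \eqref{eq:orth} and Stokes' theorem,
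\[
0=\int_Md\xi\wedge\widetilde\mu=\pm\int_Y\xi_Y\wedge\mu=\pm\lambda(\Pi\xi_Y).
\]
Since $\lambda$ was arbitrary, the proof is complete.
\end{proof}

This gives a description of the weighted cohomology at every real weight.

\begin{theorem}\label{thm:weighted}
Let $\cF$ be Riemannian and let $\gamma\in\bbR$.
\begin{enumerate}
\item[(a)] The map $\Psi_\gamma$ of \eqref{eq:Psi} is an isomorphism.
\item[(b)] If $\gamma\notin\bbZ$, or if $\gamma\in\bbZ$ and $E_2^{k-1-\gamma,\gamma}=0$, then $\WH^k_\gamma=\rH^k_\gamma$. Otherwise $\WH^k_\gamma$ is infinite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Psi_\gamma$ is surjective by Proposition~\ref{prop:normal} and Lemma~\ref{lem:cutoff}. It is injective by Proposition~\ref{prop:inj}. This proves (a).

For (b), note that $Z^k_\gamma\cap dL^2_\gamma$ is the range of a closed operator, and that it is dense in $\cB^k_\gamma$ by Lemma~\ref{lem:cutoff}. If it has finite codimension in $Z^k_\gamma$, it is therefore closed and equal to $\cB^k_\gamma$. Under the stated hypothesis, $\IH^k_{\le p_-}\to\WH^k_\gamma$ is surjective by Proposition~\ref{prop:normal}. Its source is finite dimensional by \eqref{eq:les}, so the first assertion follows.

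Suppose finally that $\gamma\in\bbZ$ and that $0\neq e\in\cK^{k-1}_\gamma$. It is enough to find an element of $\cB^k_\gamma$ which is not in $dL^2_\gamma$. Let $\eta=\chi(t)(1+t)^{-1/4}e$. Since $e\in V_\gamma$ and $de\in V_{\gamma-1}$, Lemma~\ref{lem:cutoff} gives $d\eta\in\cB^k_\gamma$. Assume that $d\eta=d\zeta$ with $\zeta\in L^2_\gamma$. On the collar, write $\eta-\zeta=\alpha+dt\wedge\beta$ and $a(t)=\Pi_\gamma\alpha(t)$. From $\dot\alpha=d_Y\beta$ and Proposition~\ref{prop:model}(c) we get
\[
\dot a=\sum_{q\ge\gamma+1}\Pi_\gamma d_Y\Pi_q\beta .
\]
The form $\beta$ comes from $\zeta$ alone, so \eqref{eq:uniform} gives $e^t|\dot a|_0\in L^2$. Hence $a(t)=a_\infty+O(e^{-t})$ for a constant $a_\infty$. On the other hand, \eqref{eq:uniform} shows that $a(t)-(1+t)^{-1/4}e$ is square integrable. Then $(1+t)^{-1/4}e-a_\infty$ is square integrable on $(0,\infty)$, which is false.
\end{proof}

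\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:fb}, \ref{thm:fc} and~\ref{thm:witt}]
By \eqref{eq:kodaira}, Theorem~\ref{thm:fb} is Theorem~\ref{thm:weighted}(a) with $\gamma=k-\frac{b+1}2$, and Theorem~\ref{thm:fc} is the same statement with $\gamma=\frac f2$. Theorem~\ref{thm:witt} is Theorem~\ref{thm:weighted}(b) with $\gamma=\frac f2$.
\end{proof}

\begin{remark}
Taking $\gamma=\frac f2+c\,(k-\frac n2)$ computes $L^2\cH^k$ for the metric $x^{-2c}\gfc$, for every $c\ge0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Finite dimensionality follows from \eqref{eq:les} and Proposition~\ref{prop:model}. Let $\Phi\colon\oM\to\oM'$ be a homeomorphism taking the leaves of $\cF$ onto those of $\cF'$. We use two results of \'Alvarez L\'opez and Masa \cite[Corollaries~E and~F]{ALM}, which apply to Riemannian foliations of closed manifolds. A continuous foliated map is homotopic through foliated maps to a smooth one, and a foliated homotopy equivalence induces in this way an isomorphism on $E_2$.

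Let $\phi\colon Y\to Y'$ be such a smoothing of $\Phi|_Y$. Then $\phi^*$ preserves the filtrations. By \eqref{eq:E2}, the five lemma and induction on $p$, it is an isomorphism on every $H^*(\tau_p)$. By homotopy extension and smooth approximation, $\Phi$ is homotopic, as a map of pairs, to a smooth map $\Phi_1$ equal to $\operatorname{Id}\times\phi$ near the boundary. Pull-back by $\Phi_1$ preserves the complexes $\IO_p$ and is an isomorphism on $H^*_c$. By \eqref{eq:les}, it is an isomorphism on every $\IH^*_{\le p}$, compatibly with the maps increasing $p$. Now apply Theorems~\ref{thm:fb} and~\ref{thm:fc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
It is proved in \cite[\S3]{GR}, with no goodness assumption, that for $a-\frac f2\notin\bbZ$ the cohomology of the complex $x^aL^2\Omega^*(\gfc)$ is naturally isomorphic to $\IH^*_{\lfloor a+f/2\rfloor}(X,B)$. Inclusions of weighted spaces correspond to changes of perversity. Take $a=\frac{f-1}2-p$. By \eqref{eq:weights} and Theorem~\ref{thm:weighted},
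\[
\IH^k_{\le p}\cong\WH^k_{p+\frac12}\cong\IH^k_{f-1-p}(X,B),
\]
where the first map is induced by inclusion of forms. Substituting this into Theorems~\ref{thm:fb} and~\ref{thm:fc} gives the formulas of \cite[Theorems~1 and~2]{GR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Here $\gamma=k-1$, $p_-=k-2$ and $p_+=k-1$. Since $b=1$, every component of a $k$-form on $Y$ has leafwise degree at least $k-1$. So $\IO^k_{k-2}=\Omega^k_c(M)$, and every cylindrical primitive of such a form lies in $\IO^{k-1}_{k-1}$. The source of $\Psi_\gamma$ is therefore $\Im(H^k_c(M)\to H^k(M))$. Smooth forms in $\cB_\gamma$ are exact, as in \eqref{eq:orth}, so $\Psi_\gamma$ is injective.

Let $\omega$ be an $L^2$ harmonic $k$-form, and write $\omega=\alpha+dt\wedge\beta$ on the collar. The components of $\alpha$ have leafwise degree $\ge\gamma$, so $\int_0^\infty|\alpha(t)|_0^2\,dt<\infty$. The class $[\alpha(t)]\in H^k(Y)$ is independent of $t$, and must therefore vanish. Write $\alpha(0)=d_Y\eta_0$ and $\eta=\eta_0+\int_0^t\beta$, so that $d\eta=\omega$ on the collar. The components of $\eta$ have leafwise degree $\le\gamma$, so $(1+t)^{-1}\eta\in L^2_\gamma$ by \eqref{eq:hardy}. By Lemma~\ref{lem:cutoff}, the compactly supported form $\omega-d(\chi\eta)$ represents the same class as $\omega$ in $\rH^k_\gamma$.
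\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We begin with flows on $3$-manifolds, for which only the basic cohomology $H^*_{\mathrm{bas}}=H^*(\tau_0)$ is involved.

\begin{corollary}\label{cor:four}
Let $\oM$ be an oriented $4$-manifold with $b_1(M)=0$, and let $\cF$ be a Riemannian foliation of dimension one. For $g=\gfb$ or $g=\gfc$,
\[
\dim L^2\cH^2(M,g)=b_2(M)+\dim H^2_{\mathrm{bas}}-\dim H^1_{\mathrm{bas}} .
\]
\end{corollary}

\begin{proof}
In both cases $L^2\cH^2\cong\IH^2_{\le0}$. Every function lies in $V_0$, so $\IH^1_{\le0}$ injects into $H^1(M)=0$. Also $H^3_c(M)=0$ by duality. Thus \eqref{eq:les} reduces to
\[
0\to H^1_{\mathrm{bas}}\to H^2_c(M)\to\IH^2_{\le0}\to H^2_{\mathrm{bas}}\to0 .\qedhere
\]
\end{proof}

\begin{example}
Let $(M,g)$ be an oriented $4$-manifold with $b_1(M)=0$ which is ALF in the sense of \cite{BG}. It has one end $(r_0,\infty)\times Y$, where $Y$ is finitely covered by $\bbS^3$ or $\bbS^1\times\bbS^2$. On this end, $g$ is asymptotic to $dr^2+r^2g_N+\vartheta^2$, where the $1$-form $\vartheta$ is dual to a unit Killing field of $g_N+\vartheta^2$. The orbits of this field need not be closed.

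The basic cohomology of an isometric flow on a closed oriented $3$-manifold satisfies Poincar\'e duality \cite{To}. So $H^2_{\mathrm{bas}}\cong\bbR$, and $H^1_{\mathrm{bas}}$ has even dimension. The latter injects into $H^1(Y)$, which has dimension at most one, and is therefore zero. We conclude that
\[
\dim L^2\cH^2(M,g)=b_2(M)+1 .
\]
For closed orbits forming a fibration, this is contained in \cite{HHM}. For ends quasi-isometric to flat ones, Carron's results \cite{Ca03} apply; Baird and Kunduri \cite{BK} used them to obtain the value $3$ for the Chen--Teo metric. A case covered by none of these results, nor by \cite{GR} in the foliated boundary setting, is $\oM=\bbB^4$ with the flow $(e^{is}z_1,e^{ics}z_2)$ on $\bbS^3$, for $c>0$ and $c\neq1$. For rational $c$ this is a Seifert fibration which is not good, and for irrational $c$ all but two leaves are non-compact.
\end{example}

We end with the two constructions which show that the Riemannian hypothesis is needed. The first uses a compact leaf with very flat holonomy.

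\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
All circles are $\bbR/\bbZ$. Let
\[
\oM=\bbB^2\times\bbS^1_s\times\bbT^{b-1}_w\times\bbT^{f-1}_z,
\]
and let $y$ be the coordinate on $\pa\bbB^2$. Choose a smooth function $\phi(y)$ which equals $e^{-1/y^2}$ near $y=0$ and is positive for $y\ne0$. Let $T\cF$ be spanned by $T=\pa_s+\phi\,\pa_y$ and the $\pa_{z_i}$, and let $N$ be spanned by $\pa_y$ and the $\pa_{w_i}$. Then $\theta=dy-\phi\,ds$ and the $dw_i$ have leafwise degree $0$, while $ds$ and the $dz_i$ have leafwise degree $1$.

For integers $0\le u\le b-1$ and $0\le p\le f-1$, put $k=u+p+2$ and
\[
\mu=dw_1\wedge\dots\wedge dw_u\wedge dz_1\wedge\dots\wedge dz_p,\qquad \omega=d\chi\wedge dy\wedge\mu\in\Omega^k_c(M).
\]
We claim that $\omega\in\cB^k_\gamma$ for all $\gamma\ge p$, but that $\omega$ is not exact in $\IO_p$. This shows that $\Psi_\gamma$ is not injective in degree $k$ when $\lfloor\gamma\rfloor=p$. For $\gfc$, take $p=\lfloor f/2\rfloor$ and $u=0$. For $\gfb$ with $b\ge2$, take $p=0$ and $u=\lfloor b/2\rfloor-1$, so that $\gamma=k-\frac{b+1}2\in\{0,\frac12\}$. It remains to prove the claim.

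Let $\rho$ be a smooth function of integral $1$ supported in $[-1,1]$. For large $R$, set $\epsilon=R^{-1/2}$ and $\rho_\epsilon(y)=\epsilon^{-1}\rho(y/\epsilon)$. The form
\[
\omega_R=d\chi_R\wedge\rho_\epsilon\,dy\wedge\mu
\]
is cohomologous to $\omega$ in $H^k_c(M)$. We have $\rho_\epsilon dy=\rho_\epsilon\theta+\rho_\epsilon\phi\,ds$, and $\phi\le e^{-R}$ on the support of $\rho_\epsilon$. Hence, for $0\le t\le R$ and $\gamma\ge p$,
\[
e^{-2\gamma t}\,|\rho_\epsilon\,dy\wedge\mu|_t^2\le C\epsilon^{-1}\big(1+e^{2t-2R}\big)\le 2C\sqrt R .
\]
Since $\int\dot\chi_R^2\,dt=O(R^{-1})$, we get $\|\omega_R\|_\gamma^2=O(R^{-1/2})$. Therefore $\omega\in\cB^k_\gamma$.

Suppose next that $\omega=d\xi$ with $\xi\in\IO_p$. Then $\xi_Y$ is closed and lies in $V_p$. Restrict it to $\bbT^2_{y,s}\times\bbT^u\times\bbT^p$ by setting the coordinates $w_i$, $z_i$ which do not appear in $\mu$ equal to zero. Integrating over $\bbT^u\times\bbT^p$ gives a closed $1$-form $\nu$ on $\bbT^2$. Stokes' theorem on $\bbB^2\times\{s\}\times\bbT^u\times\bbT^p$ shows that $\nu$ has period $\pm1$ on each $y$-circle.

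Since $\xi_Y\in V_p$, we have $\nu(T)=0$, so $\nu=a(y,s)\,\theta$ for a smooth function $a$. The equation $d\nu=0$ reads $\pa_sa+\pa_y(a\phi)=0$. Thus $\phi(y)\int a(y,s)\,ds$ is constant, and it vanishes at $y=0$. It follows that $\int a(y,s)\,ds=0$ for $y\neq0$, and so $\iint a\,dy\,ds=0$. This contradicts the value of the period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Let $Y$ be the quotient of $\bbR_s\times\bbT^2_{y,w}$ by
\[
(s,y,w)\mapsto(s+1,y,w+y),
\]
foliated by the orbits of $\pa_s$. Let $\oM$ be any compact oriented $4$-manifold bounded by $Y$; every closed oriented $3$-manifold bounds one. The form $\theta=dw-s\,dy$ descends to $Y$ and satisfies $d\theta=dy\wedge ds$. Both $\theta$ and $dy$ lie in $V_0$. For $\psi\in C^\infty(\bbR/\bbZ)$, set
\[
\sigma_\psi=\psi'(y)\,\theta-\psi(y)\,ds,\qquad\text{so that}\qquad d\sigma_\psi=\psi''(y)\,dy\wedge\theta\in V_0 .
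\]
Then $\omega_\psi=d(\chi\sigma_\psi)$ is a closed form in $\IO^2_0\subset L^2_{1/2}$. By Stokes' theorem,
\[
\int_M\omega_\psi\wedge\omega_\psi=\pm\int_Y\sigma_\psi\wedge d\sigma_\psi=\pm\int_0^1\psi'(y)^2\,dy .
\]
If $\omega_\psi\in\cB^2_{1/2}$, the left side vanishes by \eqref{eq:pairing} with $f=1$ and $\gamma=\frac12$, and so $\psi$ is constant. Thus $\psi\mapsto[\omega_\psi]$ embeds $C^\infty(\bbR/\bbZ)/\bbR$ in $\rH^2_{1/2}$. By \eqref{eq:kodaira}, this space is isomorphic to both $L^2\cH^2(M,\gfb)$ and $L^2\cH^2(M,\gfc)$.
\end{proof}

\end{document}
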